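\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\cH}{\mathtt{H}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

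\title[Mesh inequalities and normalized R-matrices]
{Mesh inequalities and denominators of normalized R-matrices
for fundamental modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita's formula expresses the denominators of the normalized $R$-matrices
between fundamental modules over a quantum loop algebra of type $\mathsf{ADE}$
through the inverse of the quantum Cartan matrix.
We give a short algebraic proof of it.
The pole orders satisfy a mesh inequality, and the positive eigenvector
of the Dynkin diagram forces this inequality to be an equality.
The initial values come from one $2 \times 2$ determinant.
Neither quiver varieties nor cluster algebras are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a complex simple Lie algebra of type $\mathsf{ADE}$,
with set of Dynkin indices $I$ and Coxeter number $h$.
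The quantum loop algebra $U_q(L\g)$ has fundamental modules $V_i(a)$,
indexed by $i \in I$ and a non-zero scalar $a$.
For generic parameters, two of them commute by means of the normalized $R$-matrix
\[
R_{ij}(z_2/z_1) \colon V_i(z_1) \otimes V_j(z_2) \to V_j(z_2) \otimes V_i(z_1).
\]
Its entries are rational functions of $u = z_2/z_1$, with common denominator $d_{ij}(u)$.
The zeros of the polynomials $d_{ij}(u)$ decide which tensor products of
fundamental modules are simple.
The multiplicities of the zeros are harder to find, and they are needed,
for instance, in the generalized quantum affine Schur--Weyl duality~\cite{KKK15}.

\subsection{The denominator formula}
Write $i \sim j$ for adjacency in the Dynkin diagram.
The quantum Cartan matrix $C(t)$ has diagonal entries $t + t^{-1}$,
entries $-1$ for $i \sim j$, and zeros elsewhere.
Expand the entries of its inverse as $\sum_{\ell \ge 1} \tc_{ij}(\ell) t^\ell$.
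Our purpose is to give a simple proof of the main theorem of~\cite{Fuj22}.

\begin{Thm}[Fujita; = Theorem~\ref{Thm:main}] \label{Thm:imain}
For all $i, j \in I$,
\[
d_{ij}(u) = \prod_{\ell=1}^{h-1} (u - q^{\ell+1})^{\tc_{ij}(\ell)}.
\]
\end{Thm}

The formulation of this theorem in terms of $\Ext^1$ for a Dynkin quiver
comes out of the same argument (Corollary~\ref{Cor:Ext}).

\subsection{Earlier proofs}
The denominators were first found one type at a time:
by Date--Okado~\cite{DO94} in type $\mathsf{A}$,
by Kang--Kashiwara--Kim~\cite{KKK15} in type $\mathsf{D}$,
and, with computer assistance, by Oh--Scrimshaw~\cite{OS19} in type $\mathsf{E}$.
Fujita~\cite{Fuj22} discovered the uniform formula and proved it geometrically.
That proof uses Nakajima's realization of tensor products in equivariant $K$-theory,
Keller--Scherotzke's description of the graded quiver varieties,
and the decomposition theorem.
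The geometric method was developed further in~\cite{Fuj24}.

Recently, Cao--Fujita--Murakami~\cite{CFM26} established the much more general
formula for Kirillov--Reshetikhin modules conjectured in~\cite{FO21}.
This gives another route to Theorem~\ref{Thm:imain}.
They identify pole orders with partial $F$-invariants of cluster algebras,
by way of the monoidal categorifications of~\cite{KKOP24},
and identify these with $E$-invariants over Jacobian algebras.

\subsection{Mesh inequalities}
Fix $i \in I$, and let $n_j(\ell)$ be the multiplicity of $q^{\ell+1}$
as a zero of $d_{ij}(u)$.
Our proof uses three properties of these numbers:
\begin{enumerate}
\item[(A)] $n_j(\ell) = 0$ unless $1 \le \ell \le h-1$;
\item[(B)] $n_j(1) = \delta_{ij}$;
\item[(C)] $\sum_{k \sim j} n_k(\ell) \le n_j(\ell-1) + n_j(\ell+1)$
for $1 \le \ell \le h-1$.
\end{enumerate}
Property (A) has been known since~\cite{FM01, Kas02}.
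Property (B) reduces to a $2 \times 2$ determinant.
Property (C), the \emph{mesh inequality}, holds because
$\bigotimes_{k \sim j} V_k(aq)$ is a composition factor of $V_j(a) \otimes V_j(aq^2)$.

The key point is that (A) turns (C) into an equality.
Multiply the difference of the two sides of (C) by $m_j \sin(\pi\ell/h)$,
where $(m_j)$ is the Perron--Frobenius eigenvector of the Dynkin diagram,
and sum over $j$ and $\ell$.
All these weights are positive, and the sum is zero.
With equality in (C), we have exactly the recursion that defines $\tc_{ij}(\ell)$.

\subsection{Remark}
Several ingredients are due to others.
Estimating denominators from homomorphisms between tensor products goes back to
Akasaka--Kashiwara~\cite{AK97}.
Property (C) is an instance of the subadditivity of the invariant $\mathfrak{d}$
of Kashiwara--Kim--Oh--Park~\cite[Proposition 4.2]{KKOP20},
and Lemma~\ref{Lem:additive} is taken from the work of
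Kang--Kashiwara--Kim--Oh~\cite[Corollary 3.11]{KKKO15}.
Lemma~\ref{Lem:tensor}~(2) is the first relation of the $T$-system~\cite{Nak03, Her06},
and the count of monomials in its proof follows~\cite{FM01}.
We prove all three statements in the form we need.
Subadditive functions are a classical tool in Auslander--Reiten theory~\cite{HPR80}.
What appears to be new is the observation that (A), (B) and (C)
already determine all the pole orders.
We do not treat Kirillov--Reshetikhin modules or non-simply-laced types.

\subsection{Organization}
Section~\ref{Sec:denominator} lists the quoted facts about $U_q(L\g)$ and states the theorem.
Section~\ref{Sec:subadditive} shows that (A), (B) and (C) characterize
the numbers $\tc_{ij}(\ell)$, and gives the interpretation by quivers.
Section~\ref{Sec:proof} proves (B) and (C).

\subsection{Overall convention}
The base field is $\kk = \overline{\Q(q)}$, with $q$ an indeterminate.
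We put $\KK = \kk(z)$ for a further indeterminate $z$.
An empty tensor product is the trivial module.

\section{The denominator formula}
\label{Sec:denominator}

In this section, we set up the notation and state the results that we quote.
The conventions agree with those of~\cite[Section 2]{Fuj22}.

\subsection{Notation}
Let $\alpha_i$ and $\varpi_i$ $(i \in I)$ be the simple roots
and the fundamental weights of $\g$.
The adjacency matrix of the Dynkin diagram has largest eigenvalue $2\cos(\pi/h)$,
with a positive eigenvector
(see~\cite[Chapter V, \S 6.2]{Bou68} or~\cite[Section 1.4]{GHJ89}).
Thus we can fix real numbers $m_j > 0$ such that
\begin{equation} \label{Eq:PF}
\sum_{k \sim j} m_k = 2\cos(\pi/h)\, m_j \qquad (j \in I).
\end{equation}

\subsection{Quantum loop algebra}
Let $U = U_q(L\g)$.
On the Chevalley generators, its coproduct is
$e_i \mapsto e_i \otimes q^{-h_i} + 1 \otimes e_i$ and
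$f_i \mapsto f_i \otimes 1 + q^{h_i} \otimes f_i$.
Its Drinfeld generators are the elements $x^{\pm}_{i,r}$ $(i \in I, r \in \Z)$
of weight $\pm\alpha_i$, together with the coefficients of the series
$\phi^{\pm}_i(y) = \sum_{\pm n \ge 0} \phi^{\pm}_{i,n} y^{-n}$.
We will use the triangular decomposition of $U$ and the relation
\begin{equation} \label{Eq:Drinfeld}
[x^+_{k,r}, x^-_{i,s}] = \delta_{ki}\,
\frac{\phi^+_{i,r+s} - \phi^-_{i,r+s}}{q - q^{-1}},
\end{equation}
where $\phi^{\pm}_{i,n} = 0$ for $\pm n < 0$.

\subsection{Simple and fundamental modules}
Let $\Cc$ be the category of finite-dimensional $U$-modules of type $\mathbf{1}$.
A Laurent monomial in the variables $Y_{i,a}$ $(i \in I, a \in \kk^\times)$
is \emph{dominant} if it has no negative exponent.
By~\cite{CP95}, the simple objects $L(m)$ of $\Cc$ are indexed by
the dominant monomials $m = \prod Y_{i,a}^{m_{i,a}}$.
The highest weight space of $L(m)$ is spanned by a vector $v_m$,
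on which $\phi^{\pm}_i(y)$ acts by the expansion in $y^{\mp 1}$ of
\begin{equation} \label{Eq:lweight}
\prod_{a} \left( \frac{qy - q^{-1}a}{y - a} \right)^{m_{i,a}}.
\end{equation}
On $v_m \otimes v_{m'}$, it acts by the product of the two eigenvalues.

The $q$-character $\chi_q(M) \in \Z_{\ge 0}[Y_{i,a}^{\pm 1}]$ of $M \in \Cc$
is additive on exact sequences and multiplicative on tensor products~\cite{FR99}.
It refines the usual character, $Y_{i,a}$ having weight $\varpi_i$,
and $m$ occurs in $\chi_q(L(m))$.
We put $A_{i,a} = Y_{i,aq} Y_{i,aq^{-1}} \prod_{k \sim i} Y_{k,a}^{-1}$,
which has weight $\alpha_i$.

The \emph{fundamental modules} are $V_i(a) = L(Y_{i,a})$.
We realize $V_i(a)$ on the vector space $V_i(1)$ through the twist
$x^{\pm}_{k,r} \mapsto a^r x^{\pm}_{k,r}$,
and denote its highest weight vector by $v_i$.
This also makes sense when $a$ is an indeterminate.
On a tensor product of such modules, $U$ acts by matrices whose entries are
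Laurent polynomials in the parameters.
The $j$-th simple reflection sends $\varpi_i - \alpha_j$ to $\varpi_i$ if $j = i$,
and to $\varpi_i + \alpha_j$ otherwise. Hence
\begin{equation} \label{Eq:weight}
\dim V_i(a)_{\varpi_i - \alpha_j} = \delta_{ij}.
\end{equation}

\begin{Thm}[{Frenkel--Mukhin~\cite[Theorem 4.1, Lemma 6.1]{FM01}}] \label{Thm:qch}
Every monomial of $\chi_q(V_i(a))$ is $Y_{i,a}$ times a product of factors
$A_{k,aq^n}^{-1}$ with $k \in I$ and $n \in \Z_{\ge 1}$.
\end{Thm}

\subsection{Normalized $R$-matrices and their denominators}
The \emph{normalized $R$-matrix} is the unique $U$-linear isomorphism over $\kk(z_1,z_2)$
\[
R_{ij}(z_2/z_1) \colon V_i(z_1) \otimes V_j(z_2) \to V_j(z_2) \otimes V_i(z_1)
\]
that sends $v_i \otimes v_j$ to $v_j \otimes v_i$ (see~\cite{AK97, Kas02}).
Its entries lie in $\kk(u)$, where $u = z_2/z_1$,
and uniqueness gives $R_{ij}(u)^{-1} = R_{ji}(u^{-1})$.
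The \emph{denominator} $d_{ij}(u)$ is the monic polynomial of least degree
for which $d_{ij}(u) R_{ij}(u)$ has entries in $\kk[u^{\pm 1}]$.

\begin{Thm}[Chari, Frenkel--Mukhin, Kashiwara] \label{Thm:known}
The following hold.
\begin{enumerate}
\item For a simple module $M \in \Cc$, the $\KK \otimes U$-modules
$V_i(z) \otimes M$ and $M \otimes V_i(z)$ are simple and isomorphic.
\item The module $V_{i_1}(a_1) \otimes \cdots \otimes V_{i_r}(a_r)$ is simple
if and only if $d_{i_s i_t}(a_t/a_s) \neq 0$ for all $s \neq t$.
\item Every zero of $d_{ij}(u)$ belongs to $\{ q^2, q^3, \ldots, q^h \}$.
\end{enumerate}
\end{Thm}
\begin{proof}
For (1), see~\cite[Section 8 and Proposition 9.5]{Kas02}.
The theorem stated in the introduction of~\cite{FM01}, and proved in Section~6 there,
gives (2) and shows that every zero is $q^k$ with $2 \le |k| \le h$.
The positivity of $k$ is~\cite[Proposition 9.3]{Kas02}; see also~\cite{Cha02}.
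\end{proof}

\begin{Rem}
Theorems~\ref{Thm:qch} and~\ref{Thm:known} do not say which of the points
$q^2, \ldots, q^h$ are poles, and they give no bound for the order of a pole.
The results of~\cite{FM01} are stated over $\C$.
They apply here by embedding $\kk$ into $\C$ with $|q| < 1$.
\end{Rem}

\subsection{Main theorem}
The \emph{quantum Cartan matrix} is $C(t) = (t + t^{-1})\id - \mathsf{M}$,
where $\mathsf{M}$ is the adjacency matrix of the Dynkin diagram.
Its inverse $\tC(t) = t\,((1+t^2)\id - t\mathsf{M})^{-1}$ is symmetric
and has entries in $t\Z[\![t]\!]$.
We write $\tC_{ij}(t) = \sum_{\ell \ge 1} \tc_{ij}(\ell) t^\ell$.

\begin{Thm} \label{Thm:main}
For all $i, j \in I$, we have
$d_{ij}(u) = \prod_{\ell=1}^{h-1} (u - q^{\ell+1})^{\tc_{ij}(\ell)}$.
\end{Thm}

The proof is completed in Section~\ref{Ssec:pf}.

\section{Subadditive functions}
\label{Sec:subadditive}

In this section, we characterize the numbers $\tc_{ij}(\ell)$ by inequalities.

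\subsection{A characterization of the inverse quantum Cartan matrix}

\begin{Prop} \label{Prop:rigid}
Fix $i \in I$. Suppose that integers $n_j(\ell)$ $(j \in I, \ell \in \Z)$ satisfy
\begin{enumerate}
\item[(A)] $n_j(\ell) = 0$ unless $1 \le \ell \le h-1$;
\item[(B)] $n_j(1) = \delta_{ij}$;
\item[(C)] $\sum_{k \sim j} n_k(\ell) \le n_j(\ell-1) + n_j(\ell+1)$
for $1 \le \ell \le h-1$.
\end{enumerate}
Then $n_j(\ell) = \tc_{ij}(\ell)$ for all $j \in I$ and $1 \le \ell \le h-1$.
\end{Prop}
\begin{proof}
Put $N_j(t) = \sum_\ell n_j(\ell) t^\ell$ and
$g_j(\ell) = n_j(\ell-1) + n_j(\ell+1) - \sum_{k \sim j} n_k(\ell)$.
By (A), we have
\begin{equation} \label{Eq:defect}
\sum_{k \in I} C_{jk}(t) N_k(t) = \sum_{\ell=0}^{h} g_j(\ell)\, t^\ell.
\end{equation}
Let $\zeta = \exp(\pi\sqrt{-1}/h)$.
Equation~\eqref{Eq:PF} says that $\sum_j m_j C_{jk}(\zeta) = 0$ for every $k$.
Evaluate~\eqref{Eq:defect} at $t = \zeta$, multiply by $m_j$, sum over $j$,
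and take imaginary parts. The terms with $\ell = 0$ and $\ell = h$ are real, so
\[
0 = \sum_{j \in I} \sum_{\ell=1}^{h-1} m_j \sin(\pi\ell/h)\, g_j(\ell).
\]
Here $m_j \sin(\pi\ell/h) > 0$, and $g_j(\ell) \ge 0$ by (C).
Hence $g_j(\ell) = 0$ for $1 \le \ell \le h-1$.
Moreover, $g_j(0) = n_j(1) = \delta_{ij}$ by (A) and (B).
The right-hand side of~\eqref{Eq:defect} is therefore $\delta_{ij} + g_j(h) t^h$.
Multiplying by $\tC(t)$, we get
$N_j(t) \equiv \tC_{ji}(t) = \tC_{ij}(t)$ modulo $t^h$.
\end{proof}

\begin{Ex}
Let $i$ be the central vertex in type $\mathsf{D}_4$, so that $h = 6$.
For $\ell = 1, \ldots, 5$, equality in (C) gives $n_i(\ell) = 1,0,2,0,1$,
and $n_j(\ell) = 0,1,0,1,0$ for $j \neq i$.
Accordingly, Theorem~\ref{Thm:main} reads $d_{ii}(u) = (u-q^2)(u-q^4)^2(u-q^6)$.
\end{Ex}

\subsection{An interpretation by quiver representations}
This subsection is not needed for the proof of Theorem~\ref{Thm:main}.
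Choose $\epsilon_i \in \{0,1\}$ with $\epsilon_i \neq \epsilon_j$ for $i \sim j$.
Let $\Delta$ be the quiver with vertex set
$\Delta_0 = \{ (i,p) \in I \times \Z \mid p \equiv \epsilon_i \bmod 2 \}$
and with arrows $(i,p) \to (j,p+1)$ for $i \sim j$.

Let $\dD_Q$ be the bounded derived category of a Dynkin quiver $Q$ of type $\g$.
By Happel~\cite{Hap88}, there is an equivalence $\cH$ from the mesh category
of $\Delta$ to the category of indecomposable objects of $\dD_Q$.
The Auslander--Reiten triangles are
\begin{equation} \label{Eq:AR}
\cH(j,r-2) \to \bigoplus_{k \sim j} \cH(k,r-1) \to \cH(j,r) \xrightarrow{+1}.
\end{equation}
The shift is $\cH(i,p)[1] = \cH(i^*,p+h)$, where $i \mapsto i^*$ is the involution
induced by the longest element of the Weyl group~\cite[Section 6.5]{Gab80}.

\begin{Cor} \label{Cor:Ext}
For $(i,p), (j,r) \in \Delta_0$, the multiplicity of $q^{r-p}$ as a zero of $d_{ij}(u)$
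equals $\dim \Ext^1_{\dD_Q}(\cH(j,r), \cH(i,p))$.
\end{Cor}
\begin{proof}
Fix $(i,p)$. Put $n_j(\ell) = \dim \Ext^1(\cH(j,p+\ell+1), \cH(i,p))$
if $(j,p+\ell+1) \in \Delta_0$, and $n_j(\ell) = 0$ otherwise.
In the former case, Auslander--Reiten duality and the formula for the shift give
\begin{align*}
n_j(\ell) &= \dim \Hom(\cH(i,p), \cH(j,p+\ell-1)) \\
&= \dim \Hom(\cH(j,p+\ell+1), \cH(i^*,p+h)).
\end{align*}
Every arrow of $\Delta$ raises the second coordinate by one, so (A) and (B) hold.
If $(j,p+\ell) \in \Delta_0$, we obtain (C) by applying $\Hom(\cH(i,p),-)$
to~\eqref{Eq:AR} with $r = p+\ell$. Otherwise both sides of (C) vanish.
Now compare Proposition~\ref{Prop:rigid} with Theorem~\ref{Thm:main}.
\end{proof}

\section{An algebraic proof of the denominator formula}
\label{Sec:proof}

In this section, we check the hypotheses of Proposition~\ref{Prop:rigid}
for the pole orders of the normalized $R$-matrices.

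\subsection{Fundamental modules at distance $q^2$}
Consider $V_i(a) \otimes V_i(b)$ for distinct $a, b$ in $\kk^\times$ or $\KK^\times$.
Let $w = v_i \otimes v_i$, and let $E$ be the weight space of weight
$2\varpi_i - \alpha_i$. By~\eqref{Eq:weight}, we have $\dim E = 2$.
From~\eqref{Eq:Drinfeld} and the partial fraction expansion of~\eqref{Eq:lweight}, we get
\begin{equation} \label{Eq:psi}
x^+_{k,r} x^-_{i,s} w = \delta_{ki}\, \psi_{r+s}\, w, \qquad
\psi_n = \frac{qa - q^{-1}b}{a-b}\, a^n + \frac{qb - q^{-1}a}{b-a}\, b^n.
\end{equation}
In particular,
\begin{equation} \label{Eq:det}
\psi_0 \psi_2 - \psi_1^2 = (a - q^2 b)(a - q^{-2} b).
\end{equation}

\begin{Lem} \label{Lem:tensor}
Let $X = V_i(a) \otimes V_j(aq^2)$, where $a \in \kk^\times$.
\begin{enumerate}
\item If $i \neq j$, then $X$ is simple.
\item If $i = j$, then $X$ has length two. Its composition factors are
\[
T = L(Y_{i,a} Y_{i,aq^2}) \quad \text{and} \quad S = \bigotimes_{k \sim i} V_k(aq),
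\]
of highest weights $2\varpi_i$ and $2\varpi_i - \alpha_i$ respectively.
\end{enumerate}
\end{Lem}
\begin{proof}
Each composition factor contributes a dominant monomial to $\chi_q(X)$,
so we list these monomials.
By Theorem~\ref{Thm:qch}, a monomial of $\chi_q(X)$ has the form
$(Y_{i,a} A')(Y_{j,aq^2} A'')$, where $A'$ and $A''$ are products of factors
$A_{k,aq^n}^{-1}$, with $n \ge 1$ in $A'$ and $n \ge 3$ in $A''$.
Suppose that it is dominant and that $A'A'' \neq 1$.
Let $n$ be the largest index that occurs.
Each factor $A_{k,aq^n}^{-1}$ contributes $Y_{k,aq^{n+1}}^{-1}$,
and by the maximality of $n$ only $Y_{j,aq^2}$ can cancel it.
Hence $n = 1$, $A' = A_{j,aq}^{-1}$ and $A'' = 1$.
By~\eqref{Eq:weight}, this term occurs at most $\delta_{ij}$ times.
This proves (1).

For $i = j$, it shows that the only possible composition factor besides $T$
is a single copy of the simple module with highest monomial
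$Y_{i,a} Y_{i,aq^2} A_{i,aq}^{-1} = \prod_{k \sim i} Y_{k,aq}$.
This module is $S$, because $S$ is simple by Theorem~\ref{Thm:known}~(2) and~(3).

It remains to see that $X$ is not simple. Suppose that it is.
By the triangular decomposition, $E$ is then spanned by the vectors $x^-_{i,s} w$,
and no non-zero vector of $E$ is killed by all the $x^+_{k,r}$.
But for $b = aq^2$, formula~\eqref{Eq:psi} becomes $\psi_n = (q + q^{-1}) b^n$,
so all the $x^+_{k,r}$ kill $x^-_{i,s} w - b^s x^-_{i,0} w$.
Thus $x^-_{i,0} w$ spans $E$, contrary to $\dim E = 2$.
\end{proof}

\subsection{Pole orders}
From now on, we fix $i \in I$ and put $\VV = V_i(z)$ and $V = V_i(1)$.
For $M \in \Cc$, consider a non-zero $\KK \otimes U$-linear map
$\varphi \colon \VV \otimes M \to M \otimes \VV$.
Using $\kk$-bases of $V$ and $M$, we view it as a matrix over $\KK$.
Let $\nu(\varphi)$ be the least integer $\nu$ such that $(z-1)^\nu \varphi$
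is regular at $z = 1$.
The value of $(z-1)^{\nu(\varphi)} \varphi$ at $z = 1$ is a non-zero $U$-linear map
$V \otimes M \to M \otimes V$, which we call the \emph{leading coefficient} of $\varphi$.

If $M$ is simple, Theorem~\ref{Thm:known}~(1) shows that such a map $\varphi$ exists
and is determined by its effect on the one-dimensional highest weight space.
We denote by $R_M$ the one that exchanges the two highest weight vectors.
In particular, $R_{V_j(b)} = R_{ij}(b/z)$. Therefore
\begin{equation} \label{Eq:n}
n_j(\ell) := \nu\bigl(R_{V_j(q^{\ell+1})}\bigr)
\end{equation}
is the multiplicity of $q^{\ell+1}$ as a zero of $d_{ij}(u)$.

Given $\varphi \colon \VV \otimes M \to M \otimes \VV$ and
$\varphi' \colon \VV \otimes N \to N \otimes \VV$, we put
\[
\varphi * \varphi' = (\id_M \otimes \varphi') \circ (\varphi \otimes \id_N)
\colon \VV \otimes M \otimes N \to M \otimes N \otimes \VV.
\]
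We use the same notation with $V$ in place of $\VV$.

\begin{Lem} \label{Lem:additive}
For non-zero $\KK \otimes U$-linear maps $\varphi$ and $\varphi'$ as above, we have
$\nu(\varphi * \varphi') = \nu(\varphi) + \nu(\varphi')$.
\end{Lem}
\begin{proof}
Let $\br$ and $\br'$ be the leading coefficients. We must show that $\br * \br' \neq 0$.
Let $M^*$ be the dual module for which the evaluation
$\ev \colon M^* \otimes M \to \kk$ is $U$-linear. The $U$-linear map
\[
\sigma = (\ev \otimes \id_V) \circ (\id_{M^*} \otimes \br)
\colon M^* \otimes V \otimes M \to V
\]
is non-zero because $\br$ is. Since $V$ is simple, $\sigma$ is surjective. Hence
\[
(\ev \otimes \id_{N \otimes V}) \circ (\id_{M^*} \otimes (\br * \br'))
= \br' \circ (\sigma \otimes \id_N) \neq 0. \qedhere
\]
\end{proof}

\subsection{The first pole}

\begin{Prop} \label{Prop:initial}
We have $n_j(1) = \delta_{ij}$ for all $j \in I$.
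\end{Prop}
\begin{proof}
By Theorem~\ref{Thm:known}~(2) and~(3), we have $n_j(1) = 0$ if and only if
$V_i(1) \otimes V_j(q^2)$ is simple.
So Lemma~\ref{Lem:tensor} gives $n_j(1) = 0$ for $j \neq i$, and $n_i(1) \ge 1$.

Put $R = R_{V_i(q^2)}$.
Since $R$ has a pole at $z = 1$ and $Rw = w$, its leading coefficient $\br$ kills $w$.
The image of $\br$ is thus a non-zero quotient of $V_i(1) \otimes V_i(q^2)$
in which the weight $2\varpi_i$ does not occur.
By Lemma~\ref{Lem:tensor}~(2), it is isomorphic to $S$,
and so it has the weight $2\varpi_i - \alpha_i$.
Hence $\br$ does not vanish on the weight space $E$,
and $n_i(1)$ is the pole order of the $2 \times 2$ matrix $R|_E$.

Let $B$ be the matrix with columns $x^-_{i,0} w$ and $x^-_{i,1} w$,
computed in $\VV \otimes V_i(q^2)$.
Let $B'$ be the corresponding matrix for $V_i(q^2) \otimes \VV$.
Let $D$ be the matrix of the map $(x^+_{i,0}, x^+_{i,1}) \colon E \to (\KK w)^2$
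for $\VV \otimes V_i(q^2)$.
All three matrices are regular at $z = 1$, and $R|_E \, B = B'$.
By~\eqref{Eq:psi} and~\eqref{Eq:det} with $(a,b) = (z,q^2)$,
\[
\det D \cdot \det B
= \det \begin{pmatrix} \psi_0 & \psi_1 \\ \psi_1 & \psi_2 \end{pmatrix}
= (z - q^4)(z - 1).
\]
So $\det B$ has at most a simple zero at $z = 1$,
and $R|_E = B'B^{-1}$ has at most a simple pole there.
Therefore $n_i(1) = 1$.
\end{proof}

\subsection{The mesh inequality}

\begin{Prop} \label{Prop:mesh}
For $j \in I$ and $\ell \ge 1$, we have
\[
\sum_{k \sim j} n_k(\ell) \le n_j(\ell-1) + n_j(\ell+1).
\]
\end{Prop}
\begin{proof}
Put $X = V_j(q^\ell) \otimes V_j(q^{\ell+2})$ and
$S = \bigotimes_{k \sim j} V_k(q^{\ell+1})$, and consider the isomorphism
\[
\varphi = R_{V_j(q^\ell)} * R_{V_j(q^{\ell+2})} \colon \VV \otimes X \to X \otimes \VV.
\]
By its normalization, $R_S$ is the $*$-product of the maps $R_{V_k(q^{\ell+1})}$
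for $k \sim j$. Lemma~\ref{Lem:additive} therefore gives
\[
\nu(R_S) = \sum_{k \sim j} n_k(\ell), \qquad
\nu(\varphi) = n_j(\ell-1) + n_j(\ell+1).
\]
We have to prove $\nu(R_S) \le \nu(\varphi)$.
Note that $\varphi^{-1}$ is regular at $z = 1$.
Indeed, it is composed of $R_{ji}(zq^{-\ell})$ and $R_{ji}(zq^{-\ell-2})$,
which are regular there by Theorem~\ref{Thm:known}~(3).

By Lemma~\ref{Lem:tensor}~(2), there is an exact sequence
$0 \to X' \to X \to X'' \to 0$, where $X'$ and $X''$ are simple,
have different highest weights, and one of them is $S$.
The map $\VV \otimes X' \to X'' \otimes \VV$ induced by $\varphi$ is zero,
because its source and target are non-isomorphic simple modules
by Theorem~\ref{Thm:known}~(1).
In a $\kk$-basis of $X$ adapted to $X'$,
the matrices $\varphi$ and $\varphi^{-1}$ are therefore block triangular.

Let $\varphi_S \colon \VV \otimes S \to S \otimes \VV$ be the diagonal block
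of $\varphi$ belonging to $S$.
It is a $\KK \otimes U$-linear isomorphism, so $\varphi_S = cR_S$ with $c \in \KK^\times$.
Its inverse is a diagonal block of $\varphi^{-1}$, and hence is regular at $z = 1$.
The scalar $c^{-1}$ is the entry of $\varphi_S^{-1}$ on the highest weight space,
so it is regular at $z = 1$ as well. We conclude that
\[
\nu(R_S) = \nu(c^{-1} \varphi_S) \le \nu(\varphi_S) \le \nu(\varphi). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:main}}
\label{Ssec:pf}
By Theorem~\ref{Thm:known}~(3), the numbers~\eqref{Eq:n} satisfy (A), and
\[
d_{ij}(u) = \prod_{\ell=1}^{h-1} (u - q^{\ell+1})^{n_j(\ell)}.
\]
They satisfy (B) by Proposition~\ref{Prop:initial}, and (C) by Proposition~\ref{Prop:mesh}.
Proposition~\ref{Prop:rigid} now gives $n_j(\ell) = \tc_{ij}(\ell)$
for $1 \le \ell \le h-1$. \qed

\begin{thebibliography}{99}

\bibitem{AK97}
T.~Akasaka and M.~Kashiwara,
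\emph{Finite-dimensional representations of quantum affine algebras},
Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem{Bou68}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{CFM26}
P.~Cao, R.~Fujita, and K.~Murakami,
\emph{Partial $F$-invariants and cluster categorifications},
preprint, 2026, arXiv:2609.08781.

\bibitem{Cha02}
V.~Chari,
\emph{Braid group actions and tensor products},
Int. Math. Res. Not. (2002), no.~7, 357--382.

\bibitem{CP95}
V.~Chari and A.~Pressley,
\emph{Quantum affine algebras and their representations},
Representations of groups (Banff, 1994), CMS Conf. Proc., vol.~16, 1995, 59--78.

\bibitem{DO94}
E.~Date and M.~Okado,
\emph{Calculation of excitation spectra of the spin model related with the vector
representation of the quantized affine algebra of type $A_n^{(1)}$},
Internat. J. Modern Phys. A \textbf{9} (1994), 399--417.

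\bibitem{FM01}
E.~Frenkel and E.~Mukhin,
\emph{Combinatorics of $q$-characters of finite-dimensional representations
of quantum affine algebras},
Comm. Math. Phys. \textbf{216} (2001), 23--57.

\bibitem{FR99}
E.~Frenkel and N.~Reshetikhin,
\emph{The $q$-characters of representations of quantum affine algebras
and deformations of $\mathcal{W}$-algebras},
Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem{Fuj22}
R.~Fujita,
\emph{Graded quiver varieties and singularities of normalized R-matrices
for fundamental modules},
Selecta Math. (N.S.) \textbf{28} (2022), arXiv:1911.12693.

\bibitem{Fuj24}
R.~Fujita,
\emph{Singularities of normalized R-matrices and E-invariants for Dynkin quivers},
arXiv:2410.10070.

\bibitem{FO21}
R.~Fujita and S.-j.~Oh,
\emph{Q-data and representation theory of untwisted quantum affine algebras},
Comm. Math. Phys. \textbf{384} (2021), 1351--1407.

\bibitem{Gab80}
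P.~Gabriel,
\emph{Auslander--Reiten sequences and representation-finite algebras},
Representation theory I, Lecture Notes in Math., vol.~831, Springer, 1980, 1--71.

\bibitem{GHJ89}
F.~M.~Goodman, P.~de~la~Harpe, and V.~F.~R.~Jones,
\emph{Coxeter graphs and towers of algebras},
Math. Sci. Res. Inst. Publ., vol.~14, Springer, 1989.

\bibitem{Hap88}
D.~Happel,
\emph{Triangulated categories in the representation theory
of finite-dimensional algebras},
London Math. Soc. Lecture Note Ser., vol.~119, Cambridge Univ. Press, 1988.

\bibitem{HPR80}
D.~Happel, U.~Preiser, and C.~M.~Ringel,
\emph{Vinberg's characterization of Dynkin diagrams using subadditive functions
with application to $D\mathrm{Tr}$-periodic modules},
Representation theory II, Lecture Notes in Math., vol.~832, Springer, 1980, 280--294.

\bibitem{Her06}
D.~Hernandez,
\emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems},
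J. Reine Angew. Math. \textbf{596} (2006), 63--87.

\bibitem{KKK15}
S.-J.~Kang, M.~Kashiwara, and M.~Kim,
\emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras, II},
Duke Math. J. \textbf{164} (2015), 1549--1602.

\bibitem{KKKO15}
S.-J.~Kang, M.~Kashiwara, M.~Kim, and S.-j.~Oh,
\emph{Simplicity of heads and socles of tensor products},
Compos. Math. \textbf{151} (2015), 377--396.

\bibitem{Kas02}
M.~Kashiwara,
\emph{On level-zero representations of quantized affine algebras},
Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem{KKOP20}
M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park,
\emph{Monoidal categorification and quantum affine algebras},
Compos. Math. \textbf{156} (2020), 1039--1077.

\bibitem{KKOP24}
M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park,
\emph{Monoidal categorification and quantum affine algebras II},
Invent. Math. \textbf{236} (2024), 837--924.

\bibitem{Nak03}
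H.~Nakajima,
\emph{$t$-analogs of $q$-characters of Kirillov--Reshetikhin modules
of quantum affine algebras},
Represent. Theory \textbf{7} (2003), 259--274.

\bibitem{OS19}
S.-j.~Oh and T.~Scrimshaw,
\emph{Categorical relations between Langlands dual quantum affine algebras:
exceptional cases},
Comm. Math. Phys. \textbf{368} (2019), 295--367;
correction, \textbf{371} (2019), 833--837.

\end{thebibliography}

\end{document}
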